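\documentclass[english]{smfart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
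\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theoremintro}{Theorem}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\newtheorem{propositionintro}[theoremintro]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\begin{document}
\frontmatter
\title[Systems with holomorphic parameters]{The Ehrenpreis--Malgrange--Palamodov theorem with holomorphic parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a complex of differential operators with constant coefficients depending holomorphically on parameters, we compute, locally in the parameters, the highest degree in which it fails to be exact on holomorphic families of smooth functions, distributions or holomorphic functions. This gives a necessary and sufficient condition for the Ehrenpreis--Malgrange--Palamodov theorem to hold with holomorphic parameters, and extends to arbitrary systems the constant strength criterion of Trèves.
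\end{abstract}
\maketitle
\tableofcontents
\mainmatter

\section*{Introduction}
Let $S$ be a complex manifold of dimension $m$ and let $s_o\in S$. We set $R=\cO_{S,s_o}[\zeta_1,\dots,\zeta_n]$ and let $\zeta_k$ act as $-i\partial/\partial x_k$. A matrix $P$ over $R$ is then a holomorphic family of systems $P(s,D)u=f$ with constant coefficients. We call $f$ \emph{compatible} if $Qf=0$ for every row $Q$ over $R$ such that $QP=0$. Let $M$ be the cokernel of the transpose of $P$. For an $R$-module $F$, every compatible system with data in $F$ has a solution in $F$ if and only if $\Ext^1_R(M,F)=0$, and the whole compatibility complex of $P$ is exact if and only if $\Ext^j_R(M,F)=0$ for all $j>0$. When $S$ is a point, the theorem of Ehrenpreis, Malgrange and Palamodov \cite{Ehr,Mal,Pal} gives this vanishing for smooth functions, distributions and holomorphic functions on convex open sets. The problem treated here is to decide when it persists for functions depending holomorphically on $s$.

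For one scalar operator the answer goes back to 1962. Trèves \cite{Tr1,Tr2} showed that a holomorphic family of fundamental solutions exists locally on $S$ if and only if $P(s,D)$ has \emph{constant strength}: up to bounded factors, the function $\xi\mapsto\sum_\alpha|\partial_\xi^\alpha P(s,\xi)|$ on $\R^n$ does not depend on $s$ (see also \cite{Tr3}). Mantlik \cite{Man1,Man2} made the construction global in $s$, answering a question of Hörmander. Much of the later work concerns a fixed operator with a varying right-hand side \cite{BD,Dom}. The abstract lifting theorems of \cite{Lei} require exactness on Banach spaces which do not depend on $s$. As far as we know, no criterion has been available for a general family of systems. Asking each equation to have constant strength is not enough (Example~\ref{ex:heat}).

We consider five $R$-modules, whose elements are all holomorphic in $s$. Three are of \emph{real type}: the modules $\cE_\loc$ and $\cD'_\loc$ of germs at $(s_o,0)\in S\times\R^n$ of smooth functions and of distributions, and $\cE=\varinjlim_{U\ni s_o}\cO(U,C^\infty(\R^n))$. Two are of \emph{complex type}: $\cH_\loc=\cO_{S\times\C^n,(s_o,0)}$ and $\cH=\varinjlim_{U\ni s_o}\cO(U\times\C^n)$.

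The answer depends on the behaviour at infinity of subsets $Z\subset S\times\C^n$. Set
\[
Z_{\xi,t}=\{(s,\eta)\in S\times\C^n\mid(s,\xi+t\eta)\in Z\}.
\]
In the real type, we call $(\xi,t)$ \emph{admissible} if $\xi\in\R^n$ and $t\geq\log(e+|\xi|)$. In the complex type, we require $\xi=0$ and $t\geq1$. A \emph{limit set} of $Z$ is a limit, as a closed set, of a sequence $Z_{\xi_\nu,t_\nu}$ with $(\xi_\nu,t_\nu)$ admissible. We define $c(Z)\in\{0,\dots,n,+\infty\}$ as \emph{the smallest codimension in $\C^n$ of the fibre over $s_o$ of a limit set of $Z$}, the empty set having codimension $+\infty$.

\begin{theoremintro}\label{T:main}
Let $C=(0\to R^{N_0}\to\cdots\to R^{N_\ell}\to0)$ be a complex of $R$-modules, and let $Z^i$ be the set of points $(s,\zeta)$ where the complex of vector spaces $C(s,\zeta)$ has nonzero cohomology in some degree $\geq i$. Let $F$ be one of the five modules above, and let $c$ be the invariant of the same type. Then
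\[
\sup\{j\mid H^j(C\otimes_RF)\neq0\}=\max_{0\leq i\leq\ell}\bigl(i-c(Z^i)\bigr).
\]
\end{theoremintro}

When $C$ is the dual of a free resolution of $M$, the set $Z^i=Z^i(M)$ is the locus where the coherent sheaf defined by $M$ on $S\times\C^n$ has projective dimension $\geq i$. This solves the problem stated above.

\begin{corollaryintro}\label{C:EMP}
Let $M$ be a finitely generated $R$-module and let $F$ be as in Theorem \ref{T:main}.
\begin{enumerate}
\item One has $\Ext^j_R(M,F)=0$ for all $j>0$ if and only if $c(Z^i(M))\geq i$ for all $i$.
\item One always has $\Ext^j_R(M,F)=0$ for $j>m$.
\item If $m=1$, then $\Ext^1_R(M,F)=0$ if and only if $c(Y)\geq\operatorname{codim}Y$ for every associated variety $Y\subset S\times\C^n$ of $M$.
\end{enumerate}
\end{corollaryintro}

The criterion can be made explicit in several classical situations. We denote by $\Cone(Z)$ the limit of $Z_{0,t}$ as $t\to\infty$.

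\begin{corollaryintro}\label{C:cases}
\mbox{}
\begin{enumerate}
\item A nonzero element $P\in R$ acts surjectively on a module $F$ of real type if and only if it has constant strength near $s_o$.
\item In the complex type, $c(Z^i)$ is the codimension of the fibre of $\Cone(Z^i)$ over $s_o$. The same holds in the real type if $C$ is elliptic, that is, if the fibre of $\Cone(Z^0)$ over $s_o$ contains no nonzero real vector.
\item Assume that $F$ is of real type and that $\Ext^j_R(M,F)=0$ for all $j>0$. If $\xi\neq0$ is real and $(s_o,\xi)\in\Cone(Z^0(M))$, then $(s,\xi)\in\Cone(Z^0(M))$ for all $s$ near $s_o$.
\end{enumerate}
\end{corollaryintro}

Without parameters, all convex open sets behave alike. This is no longer so in families.

\begin{propositionintro}\label{P:ball}
Near $s=0$, consider the elliptic system
\[
(\partial_{x_2}-i\partial_{x_1})u=f_1,\qquad(\partial_{x_3}-s\partial_{x_1})u=f_2.
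\]
On $\R^3$ it has a smooth solution holomorphic in $s$ for all compatible smooth data holomorphic in $s$. The same assertion is false on the open unit ball.
\end{propositionintro}

Let us describe the proof of Theorem \ref{T:main}. A depth argument, in the spirit of \cite{FI}, reduces it to Koszul complexes. Following Malgrange \cite{Mal}, we pass by Fourier transformation to a Dolbeault complex with growth conditions in $\zeta$. We then regard the latter as a complex of sheaves on a compactification of $\C^n$ whose points carry limit sets. Its cohomological dimension along $Z$ is a local matter, and it turns out to be bounded by the dimension of the fibres of the limit sets. No Noetherian operators are needed. The opposite bound comes from integration over a subvariety of $Z$, which violates an estimate of the Phragmén--Lindelöf kind introduced in \cite{Hor73}. Limit sets are close relatives of Hörmander's localizations at infinity \cite[Chap.\,10]{Hor2} and of the limit varieties of Braun, Meise and Taylor \cite{BMT}.

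All our statements are local on $S$. We do not prove their analogue over a Stein manifold, which would extend Mantlik's theorem. For $m\geq2$ we characterize the exactness of the whole compatibility complex, and not the vanishing of $\Ext^1$ alone.

Section \ref{S:prel} contains the facts on limit sets and on function spaces that we use. The case of Koszul complexes is Theorem \ref{T:koszul}, to which Section \ref{S:koszul} is devoted. The results above are deduced from it in Section \ref{S:main}, with the help of two algebraic lemmas proved in the appendix.

\section{Limit sets and function spaces}\label{S:prel}

\subsection{Notation and preliminary results}
We take coordinates with $s_o=0$ and set $U_r=\{|s|<r\}$. We replace $S$ with a ball so small that the finitely many coefficients at hand are holomorphic near $\overline S$. The fibre of $Z\subset S\times\C^n$ over $0$ is written $Z|_0$, and we set $d(Z)=n-c(Z)$.

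Both types will be handled together. For $0<r\leq\infty$ we set
\begin{itemize}
\item in the real type, $h(\zeta)=|\im\zeta|$ and $E_r=C^\infty(B_r)$, with $B_r=\{|x|<r\}\subset\R^n$;
\item in the complex type, $h(\zeta)=|\zeta|$ and $E_r=\cO(B_r)$, with $B_r=\{|x|<r\}\subset\C^n$.
\end{itemize}
The function $p(\zeta)=h(\zeta)+\log(e+|\zeta|)$ is $\geq1$ and $2$-Lipschitz. A pair $(\xi,t)$ is admissible if and only if $h(\xi)=0$ and $t\geq p(\xi)$, and then $h(\xi+t\eta)=th(\eta)$.

We shall use several times the following form of the open mapping theorem, which follows from Baire's theorem.

\begin{lemma}\label{L:baire}
If a Fréchet space is the union of the images of countably many continuous linear maps from Fréchet spaces, then one of these maps is onto and open.\qed
\end{lemma}

\subsection{Limit sets}
Closed subsets $Z_\nu$ of $S\times\C^n$ \emph{converge} to a closed set $Z'$ if each point of $Z'$ is a limit of points of the $Z_\nu$, and each compact set disjoint from $Z'$ is disjoint from $Z_\nu$ for large $\nu$. The closed subsets thus form a compact metrizable space, on which the affine group of $\C^n$ acts continuously. In particular $c(Z\cup Y)=\min(c(Z),c(Y))$.

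We say that $Z$ is \emph{relatively algebraic} if it is the trace on $S\times\C^n$ of an analytic subset of a neighbourhood of $\overline S\times\PP^n$. Zero sets of ideals of $R$ are relatively algebraic, and so are their pure-dimensional parts.

\begin{lemma}\label{L:limit}
Let $Z$ be relatively algebraic of pure dimension $N$. Any limit of sets $Z_{\zeta,t}$, with $\zeta\in\C^n$ and $t>0$, is the trace of an analytic subset of $S\times\PP^n$ which is empty or of pure dimension $N$. Its fibres are therefore algebraic. Moreover, the Euclidean volume of $Z\cap\{|\zeta|\leq\rho\}$ grows at most polynomially with $\rho$.
\end{lemma}

\begin{proof}
The closures of the $Z_{\zeta,t}$ in $S\times\PP^n$ form a bounded globally subanalytic family. By the Cauchy--Crofton formula their $2N$-dimensional volumes, for the Fubini--Study metric on $\PP^n$, are uniformly bounded (see \cite[Chap.\,5]{YC}). This gives the last assertion. The first two follow from Bishop's compactness theorem \cite[\S15.5]{Chi} and from Chow's theorem.
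\end{proof}

The closure of $\{(s,\eta,\tau)\mid\tau\neq0,\ (s,\eta/\tau)\in Z\}$ in $S\times\C^{n+1}$ is analytic and $\tau$ is an open function on it. Hence $\Cone(Z)$ exists: it is the fibre $\tau=0$. Since $\Cone(Z)|_0$ contains the cone at infinity of $Z|_0$, we have
\begin{equation}\label{E:cone}
\dim\Cone(Z)|_0\geq\dim Z|_0.
\end{equation}

\begin{lemma}\label{L:slice}
Let $Z$ be relatively algebraic with $d=d(Z)\geq0$. There exist admissible pairs $(\xi_\nu,t_\nu)$ with $t_\nu\to\infty$ and a relatively algebraic set $Y\subset Z$ of pure dimension $d$ such that $Z_{\xi_\nu,t_\nu}$ and $Y_{\xi_\nu,t_\nu}$ have limits $Z'$ and $Y'$, and $Y'$ has an irreducible component of the form $\{0\}\times V$.
\end{lemma}

\begin{proof}
Choose admissible pairs defining a limit set $Z'$ such that $Z'|_0$ has a component $V$ of dimension $d$. If $t_\nu$ is bounded, so is $\xi_\nu$, and $\dim Z|_0=d$. In that case \eqref{E:cone} allows us to use the pairs $(0,\nu)$ instead. So we may assume that $t_\nu\to\infty$. We pass to subsequences whenever needed.

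Some pure-dimensional part $Y$ of $Z$ has a limit $Y'$ containing $\{0\}\times V$. Let $N\geq d$ be its dimension, and suppose that $N>d$. By the definition of $d$, no component of $Y$ or of $Y'$ lies in $\{s=0\}$. Only finitely many components of $Y'$ meet $\{s=0\}$, because $\PP^n$ is compact. Let $\sigma$ be a linear form in $s$ which vanishes identically on none of these, and on no component of $Y$. Then $Y\cap\{\sigma=0\}$ has pure dimension $N-1$.

Its limit still contains every point $z$ of $\{0\}\times V$. Indeed, represent $Y'$ near $z$ as a branched covering of a polydisc in $\C^N$, with $z$ alone in its fibre. For large $\nu$ the sets $Y_{\xi_\nu,t_\nu}$ are also branched coverings, of bounded positive degree. The norms of $\sigma$ converge to a nonzero function vanishing at the image of $z$, and Hurwitz's theorem applies. We conclude by descending induction on $N$.
\end{proof}

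\subsection{A Dolbeault resolution}
Let $\cS_r$ be the Fréchet space of smooth functions $g$ on $\C^n$ such that
\[
\sup_\zeta|\partial^\alpha g(\zeta)|\,e^{r'h(\zeta)}(e+|\zeta|)^A<\infty
\]
for all real derivatives $\partial^\alpha$, all $A$ and all $0<r'<r$. Let $\cS_r^q$ be the space of $(0,q)$-forms with coefficients in $\cS_r$. We map $\cS_r^n$ to $E_r$ by sending $g\,d\overline\zeta$ to the integral of $e^{i\langle x,\zeta\rangle}g(\zeta)$ for the Lebesgue measure. This map is $\C[\zeta]$-linear.

\begin{proposition}\label{P:resolution}
The sequence $0\to\cS_r^0\xrightarrow{\db}\cdots\xrightarrow{\db}\cS_r^n\to E_r\to0$ is exact.
\end{proposition}

\begin{proof}
A complex of Fréchet spaces is exact as soon as its dual is \cite[\S26]{MV}. Here the dual is the Dolbeault complex of the space of distributions $\cS_r'$, augmented by the Fourier--Laplace transformation $E_r'\to\cS_r'$.

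Let $\varrho$ be a radial test function with integral $1$. For $u\in\cS_r'$, the function $\varrho*u$ is bounded by $Ce^{r'h}(e+|\zeta|)^A$ for some $r'<r$, $A$ and $C$. If $u$ is holomorphic, then $u=\varrho*u$, so $u$ comes from a unique element of $E_r'$ by the theorems of Paley--Wiener--Schwartz and Ehrenpreis--Martineau.

Now let $u$ be a closed form of positive degree. As $\varrho$ is radial, $\delta_0-\varrho$ is the Laplacian of a distribution with compact support, hence is of the form $\sum\partial\kappa_j/\partial\overline\zeta_j$ with compactly supported $\kappa_j$. Thus $u-\varrho*u=\db\sum\kappa_j*\iota_ju$, where $\iota_j$ is the contraction with $\partial/\partial\overline\zeta_j$. Finally $\varrho*u$ has a primitive with coefficients in $\cS_r'$, by \cite[Th.\,4.4.2]{HorSCV} applied with a plurisubharmonic weight $2r'h+A'\log(1+|\zeta|^2)$.
\end{proof}

If $F=\cE$ or $\cH$, we set $G=\varinjlim_{r\to0}\cO(U_r,\cS_\infty)$. If $F=\cE_\loc$ or $\cH_\loc$, we set $G=\varinjlim_{r\to0}\cO(U_r,\cS_r)$. Let $G^\bullet$ be the Dolbeault complex in the variable $\zeta$ with coefficients in $G$. The functor $\cO(U_r,\cdot)$ is exact on Fréchet spaces because $\cO(U_r)$ is nuclear. We therefore have a quasi-isomorphism of complexes of $R$-modules
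\begin{equation}\label{E:resolution}
G^\bullet\longrightarrow F[-n].
\end{equation}

\subsection{Distributions}
The remaining module reduces to $\cE_\loc$.

\begin{proposition}\label{P:distributions}
For $C$ as in Theorem \ref{T:main} and for each $j$, one has $H^j(C\otimes_R\cE_\loc)=0$ if and only if $H^j(C\otimes_R\cD'_\loc)=0$.
\end{proposition}

\begin{proof}
Set $F^k_r=\cO(U_r,H^k_\loc(B_r))$ and $F_r^\infty=\bigcap_kF^k_r$. Then $\cD'_\loc$ is the inductive limit of the $F^k_r$, and $\cE_\loc$ that of the $F_r^\infty$. Let $\|\cdot\|_{k,r}$ be the supremum over $U_r$ of the norm of $H^k(B_r)$. Convolution in $x$ commutes with the differential of $C$. For each $N$ we write $\delta_0=\Delta^NK+\theta$, where $K$ and $\theta$ have arbitrarily small supports, $\theta$ is smooth, and convolution with $K$ gains $2N$ derivatives.

Assume the vanishing for $\cE_\loc$, and let $f$ be a cocycle with entries in $F^{-l}_{3r}$. By Lemma \ref{L:baire} there are $r'$ and $k$ such that each cocycle $g$ in $F_r^\infty$ has a primitive $u$ with $\|u\|_{0,r'}\leq C\|g\|_{k,r}$. By regularization, any cocycle in $F^k_{2r}$ is the sum of a series of smooth cocycles which converges absolutely for $\|\cdot\|_{k,r}$, so it has a primitive in $F^0_{r'}$. For $2N\geq k+l$ this applies to $K*f$ and $\theta*f$. Hence $f=\Delta^N(K*f)+\theta*f$ is a coboundary.

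Assume the vanishing for $\cD'_\loc$, and let $f$ be a cocycle in $F_r^\infty$. By Lemma \ref{L:baire} there are $r'$ and $l$ such that each cocycle in $F_r^\infty$ has a primitive in $F^{-l}_{3r'}$. Apply this to $\Delta^Nf$ and $f$, and convolve with $K$ and $\theta$. We get, for every $k\geq0$, a primitive $u_k$ of $f$ in $F^k_{2r'}$. Let $(\varrho_\eps)$ be a family of mollifiers, and let $\eps_k$ decrease to $0$ so fast that $\|\varrho_\eps*u_k-u_k\|_{k,r'}\leq2^{-k}$ for $\eps\leq\eps_k$. Then $\varrho_{\eps_0}*u_0+\sum_k(\varrho_{\eps_{k+1}}-\varrho_{\eps_k})*u_k$ is a smooth primitive of $f$.
\end{proof}

\section{Koszul complexes}\label{S:koszul}
In this section $F$ is one of $\cE$, $\cE_\loc$, $\cH$, $\cH_\loc$. We fix a finite family $P=(P_j)$ in $R$ with zero set $Z$, and we set $c=c(Z)$ and $d=n-c$. The homology of the Koszul complex $K_\bullet(P)\otimes_RF$ is denoted by $H_k(P;F)$.

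\begin{theorem}\label{T:koszul}
One has $H_k(P;F)=0$ for $k<c$. If $c$ is finite, then $H_c(P;F)\neq0$.
\end{theorem}

\subsection{A compactification of the frequency space}\label{SS:X}
For $T\subset\C^n$, let $T_\eps$ be the union of the balls $B(\zeta,\eps p(\zeta))$ with $\zeta\in T$. For small $\eps$ this is comparable to the $\eps$-neighbourhood of $T$ for the metric $|d\zeta|/p(\zeta)$. Let $X$ be the Samuel compactification of $\C^n$ for this metric, that is, the spectrum of the algebra of bounded uniformly continuous functions. It is a compact Hausdorff space. Two subsets $T,T'$ of $\C^n$ have disjoint closures in $X$ if and only if $T_\eps\cap T'=\varnothing$ for some $\eps>0$.

Given $T$ and $\kappa>0$, a \emph{$\kappa$-net} of $T$ is a maximal family of points $\zeta_\nu\in T$ such that $|\zeta_\nu-\zeta_\mu|\geq\kappa\min(p_\nu,p_\mu)$ for $\nu\neq\mu$, where $p_\nu=p(\zeta_\nu)$. The balls $B(\zeta_\nu,\kappa p_\nu)$ cover $T$. If two of the balls $B(\zeta_\nu,p_\nu/8)$ meet, their radii are comparable. A volume count then shows that each of them meets a bounded number of the others, so they split into finitely many subfamilies of pairwise disjoint balls.

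Let $\cA$ be the algebra of smooth functions $a$ on $\C^n$ such that all the $p^{|\alpha|}\partial^\alpha a$ are bounded. Its elements extend continuously to $X$. It contains the sums
\begin{equation}\label{E:bump}
a(\zeta)=\sum_\nu\psi\bigl((\zeta-\zeta_\nu)/p_\nu\bigr)
\end{equation}
attached to a net and to a test function $\psi$ supported in $B(0,1/8)$. It follows that every finite open covering of $X$ has a partition of unity in $\cA$.

If $\zeta'\in B(\zeta,\eps p(\zeta))$, then $Z_{\zeta',p(\zeta')}$ is the image of $Z_{\zeta,p(\zeta)}$ by an affine map within $O(\eps)$ of the identity. So $\zeta\mapsto Z_{\zeta,p(\zeta)}$ is uniformly continuous, and extends to a continuous map $y\mapsto Z_y$ on $X$. Any $\zeta$ can be written $\xi+p(\zeta)\eta$ with $|\eta|\leq1$ and $(\xi,p(\zeta))$ admissible. Hence each $Z_y$ is a translate of a limit set of $Z$, and
\begin{equation}\label{E:dim}
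\dim Z_y|_0\leq d\qquad(y\in X).
\end{equation}

Let $W\subset X$ be the fibre over $0$ of the closure of $Z$ in $S\times X$. By compactness, it has the following two properties.
\begin{itemize}
\item[(W1)] If $\Omega$ is a neighbourhood of $W$, then $Z\cap(U_r\times\C^n)\subset U_r\times\Omega$ for small $r$.
\item[(W2)] The closure of $T\subset\C^n$ is disjoint from $W$ if and only if $Z\cap(U_\eps\times T_\eps)=\varnothing$ for some $\eps>0$.
\end{itemize}
If $W\neq\varnothing$, there are points $(s_\nu,\zeta_\nu)\in Z$ with $s_\nu\to0$, so some $Z_y$ contains $(0,0)$. Thus $W$ is empty when $c=+\infty$.

\subsection{Localization of the Koszul complex}
For soft sheaves and cohomology with compact supports we refer to \cite[Chap.\,II]{KS}. Let $\cG$ be the sheaf on $X$ associated with the presheaf which sends $\Omega$ to the quotient of $G$ by the elements vanishing on $\Omega\cap\C^n$. Since $G$ is an $\cA$-module, partitions of unity show that $\cG$ is soft and that $\Gamma(X,\cG)=G$. We get a Dolbeault complex $\cG^\bullet$ and a total complex $\cK=K_\bullet(P)\otimes_R\cG^\bullet$, in which $K_k\otimes\cG^q$ has degree $q-k$.

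\begin{proposition}\label{P:localization}
One has $H_k(P;F)\simeq H^{n-k}\Gamma(W,\cK)$ for all $k$.
\end{proposition}

\begin{proof}
By \eqref{E:resolution}, $H_k(P;F)\simeq H^{n-k}\Gamma(X,\cK)$. It remains to see that $\cK$ is acyclic at each $y\notin W$. Let $T$ be the trace on $\C^n$ of a closed neighbourhood of $y$ disjoint from $W$. By (W2) and because $p\geq1$, there is $\eps>0$ such that the sets $U_\eps\times B(\zeta_o,\eps)$, for $\zeta_o\in T$, stay at Euclidean distance $\geq\eps$ from $Z$.

The minimum of $\sum|P_j|$ over the points with $|s|\leq\eps$ and $|\zeta|\leq\rho$ which lie at distance $\geq\eps$ from $Z$ is a positive globally subanalytic function of $\rho$. Such functions are polynomially bounded from below \cite{DM}. Hence $\sum|P_j|$ and its inverse are $O((e+|\zeta_o|)^A)$ on $U_\eps\times B(\zeta_o,\eps)$. Skoda's division theorem \cite{Sko} gives there a holomorphic solution of $\sum b_jP_j=1$ whose $L^2$ norm is polynomially bounded in $\zeta_o$.

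We glue these solutions by a partition of unity in $\zeta$ of fixed Euclidean scale. By Cauchy's estimates, the resulting $b_j$ are holomorphic in $s\in U_{\eps/2}$ and smooth in $\zeta$, with all derivatives of polynomial growth, and $\sum b_jP_j=1$ for $\zeta\in T$. They act on $G$, and they make each complex $K_\bullet(P)\otimes\cG^q_y$ homotopic to zero.
\end{proof}

\subsection{The vanishing statement}
We may now assume that $0\leq d\leq n$. For a linear subspace $L\subset\C^n$ of dimension $c$, we write $\zeta=(\zeta',\zeta'')\in L^\perp\oplus L$ and $\db=\db{}'+\db{}''$. Let $\cG_L^\bullet\subset\cG^\bullet$ be the subcomplex of forms which involve only $d\overline{\zeta'}$ and whose coefficients are killed by $\db{}''$. It is concentrated in degrees $0,\dots,d$.

\begin{lemma}\label{L:dolbeault}
The inclusion $\cG_L^\bullet\subset\cG^\bullet$ is a quasi-isomorphism.
\end{lemma}

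\begin{proof}
It suffices to show that the $\db{}''$-complex of each stalk $\cG_y$ is exact in positive degrees. The usual proof of the Dolbeault lemma by Cauchy integrals provides $\lambda>2$ and a continuous linear map which, to a $\db{}''$-closed smooth form of positive degree on $B(0,\lambda)$, assigns a smooth form compactly supported in this ball which is a $\db{}''$-primitive on $B(0,2)$.

Let $g$ be a form with coefficients in $G$ which is $\db{}''$-closed near $y$. Choose $T$ with $y\in\overline T$ and $\kappa\leq1/(8\lambda)$ such that $g$ is closed on $T_{\lambda\kappa}$, and take a $\kappa$-net of $T$. It has a subfamily for which the balls $B(\zeta_\nu,p_\nu/8)$ are disjoint and $y$ is adherent to the union of the $B(\zeta_\nu,\kappa p_\nu)$. Apply the above map, after rescaling, on each $B(\zeta_\nu,\lambda\kappa p_\nu)$. The sum of the resulting forms is holomorphic in $s$. It is a primitive of $g$ on the union of the $B(\zeta_\nu,2\kappa p_\nu)$, hence near $y$.

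It remains to check its decay. The rescaling costs only powers of $p_\nu$. For $\zeta,\tilde\zeta\in B(\zeta_\nu,p_\nu/8)$, the numbers $e+|\zeta|$ and $e+|\tilde\zeta|$ are comparable and $h(\zeta)\leq2h(\tilde\zeta)+\log(e+|\zeta_\nu|)$. So if $g$ takes values in $\cS_r$, the primitive takes values in $\cS_{r/2}$.
\end{proof}

Let $X_L$ be the set of $y\in X$ such that $Z_y|_0$ misses the sphere $\{\eta\in L\mid|\eta|=\rho\}$ for some $\rho>0$. It is open, because $y\mapsto Z_y$ is continuous. For $y\in X_L$, the part of $Z_y|_0\cap L$ inside this sphere is a compact analytic set, hence is finite. By \eqref{E:dim}, the sets $X_L$ cover $X$.

\begin{lemma}\label{L:soft}
The restriction of each $\cG_L^q$ to $W\cap X_L$ is c-soft.
\end{lemma}

\begin{proof}
Let $y\in X_L$ and let $\Omega$ be a neighbourhood of $y$. We construct $a\in\cA$ such that $a\geq0$, $a\geq1$ near $y$, $\supp a\subset\Omega$, and $\db{}''a=0$ near $W$.

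Choose a neighbourhood of $y$, with trace $T$ on $\C^n$, and $\rho\leq1/16$, such that the closure of $T_{2\rho}$ lies in $\Omega$ and $Z_y|_0\cap L$ has no point with $0<|\eta|\leq\rho$. For some $\eps\in(0,\rho)$, the set $Z_y$ misses the compact set
\[
\{|s|\leq\eps,\ |\eta'|\leq\eps,\ \rho/4\leq|\eta''|\leq\rho\}.
\]
After shrinking the neighbourhood, so does $Z_{\zeta,p(\zeta)}$ for every $\zeta\in T$. Define $a$ by \eqref{E:bump}, with an $\eps/4$-net of $T$ and $\psi(\eta)=\psi'(\eta')\psi''(\eta'')$. Here $\psi',\psi''\geq0$, the function $\psi'$ equals $1$ for $|\eta'|\leq\eps/4$ and $0$ for $|\eta'|\geq\eps/2$, and $\psi''$ equals $1$ for $|\eta''|\leq\rho/2$ and $0$ for $|\eta''|\geq3\rho/4$. Then $\db{}''a$ is supported in the union of the sets
\[
\zeta_\nu+p_\nu\{|\eta'|\leq\eps/2,\ \rho/2\leq|\eta''|\leq3\rho/4\},
\]
whose closure is disjoint from $W$ by (W2). So $a$ has the required properties.

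Let $K$ be a compact subset of $W\cap X_L$. Adding finitely many such functions and composing with a smooth function on $\R$, we obtain an element of $\cA$ equal to $1$ near $K$, supported in a given neighbourhood of $K$, and killed by $\db{}''$ near $W$. These cut-off functions act on $\cG_L^q|_W$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{T:koszul}]
If $c=+\infty$, then $W$ is empty and Proposition \ref{P:localization} concludes. Otherwise, Lemmas \ref{L:dolbeault} and \ref{L:soft} show that $H^q\Gamma_c(\Omega,\cG^\bullet|_W)=0$ for $q>d$, for every open subset $\Omega$ of $W$ contained in some $X_L$. By the Mayer--Vietoris sequence
\[
H^q_c(\Omega_1)\oplus H^q_c(\Omega_2)\to H^q_c(\Omega_1\cup\Omega_2)\to H^{q+1}_c(\Omega_1\cap\Omega_2)
\]
and by induction, the same holds if $\Omega$ is contained in a finite union of sets $X_L$. In particular it holds for the compact space $\Omega=W$. Filtering $\cK$ by the Koszul degree, we find $H^j\Gamma(W,\cK)=0$ for $j>d$. Proposition \ref{P:localization} gives $H_k(P;F)=0$ for $k<c$.
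\end{proof}

\subsection{End of the proof of Theorem \ref{T:koszul}}
Let $c$ be finite, and suppose that $H_c(P;F)=0$, that is, $H^d\Gamma(W,\cK)=0$. We use the notation of Lemma \ref{L:slice}, and we write $Y_\nu=Y_{\xi_\nu,t_\nu}$ and $\eta=(\zeta-\xi_\nu)/t_\nu$.

\subsubsection*{Step one: choice of a chart}
Let $Y''$ be the union of the components of $Y'$ not contained in $\{s=0\}$. The algebraic set $Y''|_0$ has dimension $<d$, so there are a polynomial $g$ vanishing on it and a point $\eta_o\in V$ with $g(\eta_o)\neq0$. Since $\dim Z'|_0\leq d$, we can choose $L$ of dimension $c$ such that $\eta_o$ is isolated in $Z'|_0\cap(\eta_o+L)$. We then choose a product of balls $\Delta=\Delta'\times\Delta''$ centred at $\eta_o$, and $\eps_o>0$, such that
\begin{itemize}
\item[(a)] $g$ has no zero on $\overline\Delta$, and $Y''$ misses $\overline U_{\eps_o}\times\overline\Delta$;
\item[(b)] $Z'$ misses $\overline U_{\eps_o}\times\overline{\Delta'}\times(\overline{\Delta''}\smallsetminus\frac14\Delta'')$.
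\end{itemize}
Dilations of balls are taken about their centres. After discarding finitely many indices, (b) also holds for every $Z_{\xi_\nu,t_\nu}$. Set
\[
T=\bigcup_\nu\Bigl(\xi_\nu+t_\nu\bigl(\tfrac12\Delta'\times(\tfrac34\Delta''\smallsetminus\tfrac12\Delta'')\bigr)\Bigr).
\]
Since $p(\xi_\nu)\leq t_\nu$ and $p$ is Lipschitz, we have
\begin{equation}\label{E:pt}
p=O(t_\nu)\quad\text{on }\xi_\nu+t_\nu\Delta.
\end{equation}
Hence, by (b) and (W2), the closure of $T$ is disjoint from $W$.

\subsubsection*{Step two: an a priori estimate}
Let $\Sigma$ be the closed subspace of forms $a\in\cS^d_\infty$ such that $\db a=0$ outside $T$. Each $a\in\Sigma$, placed in Koszul degree $0$, is a cocycle of $\Gamma(W,\cK)$. By assumption it is a coboundary, so that $a=\db b+\sum P_jb_j$ near $W$, with $b\in G^{d-1}$ and $b_j\in G^d$. By (W1), there is an integer $l$ such that $b\in\cO(U_{1/l},\cS^{d-1}_{1/l})$ and
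\begin{equation}\label{E:onZ}
\text{the coefficients of $a-\db b$ vanish on $Z\cap(U_{1/l}\times\C^n)$.}
\end{equation}
For fixed $l$, the pairs $(a,b)$ satisfying \eqref{E:onZ} form a Fréchet space. By Lemma \ref{L:baire}, for some $l$ its projection to $\Sigma$ is onto and open. Set $r=1/(2l)$, and choose $A$ such that $(e+|\zeta|)^{-A}$ is integrable on $Y$ (Lemma \ref{L:limit}). We obtain a continuous norm $\|\cdot\|$ on $\cS_\infty^d$ such that every $a\in\Sigma$ admits a form $b$ satisfying \eqref{E:onZ} and
\begin{equation}\label{E:apriori}
|b(s,\zeta)|\leq\|a\|\,e^{-rh(\zeta)}(e+|\zeta|)^{-A}\qquad(s\in U_r,\ \zeta\in\C^n).
\end{equation}
When $d=0$, the form $b$ is zero.

\subsubsection*{Step three: test forms}
Let $\varphi$ be the Fourier--Laplace transform of a nonnegative test function on $\R^n$ with integral $1$. We take its support in $\{|x|<r/2\}$, and so small that $\varphi$ has no zero on $\overline\Delta$. The entire function $\Phi=g\varphi$ vanishes on $Y''|_0$, has no zero on $\overline\Delta$, and
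\[
\Theta(\eta):=|\Phi(\eta)|\,e^{-rh(\eta)/2}
\]
tends to $0$ at infinity. Let $\psi'\geq0$ be a nonzero test function on $\frac12\Delta'$, and let $\psi''$ be a test function on $\frac34\Delta''$ equal to $1$ on $\frac12\Delta''$. With $k_\nu=\lceil t_\nu\rceil$, set
\[
a_\nu=\Phi(\eta)^{-k_\nu}\,\psi'(\eta')\,\psi''(\eta'')\,d\overline{\eta'},
\]
where $d\eta'=d\eta'_1\wedge\cdots\wedge d\eta'_d$. Then $a_\nu\in\Sigma$. By \eqref{E:pt} there is a constant $C_0$ such that $\|a_\nu\|\leq C_0^{k_\nu}$ for all $\nu$. Let $b_\nu$ be associated with $a_\nu$ by Step two.

The set $Q=\{\Theta\geq1/(2C_0)\}$ is compact and disjoint from $Y''|_0$. We can therefore choose $\eps<\min(r,\eps_o)$ such that $Y''$ misses $U_\eps\times Q$. Let $\chi(s)$ be a test function on $U_\eps$ equal to $1$ near $0$, and consider
\[
I_\nu=\int_Y\chi(s)\,\Phi(\eta)^{k_\nu}\,d\eta'\wedge a_\nu
=\int_{Y_\nu}\chi\,\psi'\psi''\,d\eta'\wedge d\overline{\eta'}.
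\]

\subsubsection*{Step four: the contradiction}
By (a) and (b), for large $\nu$ the set $Y_\nu\cap(\overline U_{\eps_o}\times\overline\Delta)$ lies in $\{\chi=1\}\times\overline{\Delta'}\times\frac14\Delta''$. So $Y_\nu\cap(U_{\eps_o}\times\Delta)$ is proper over $\Delta'$. It is nonempty because $(0,\eta_o)\in Y'$, and it has pure dimension $d$, so it is a branched covering of $\Delta'$. Since $\chi\psi''=1$ on it,
\begin{equation}\label{E:lower}
|I_\nu|\geq\Bigl|\int_{\Delta'}\psi'\,d\eta'\wedge d\overline{\eta'}\Bigr|>0.
\end{equation}

On the other hand $k_\nu\leq2t_\nu$ and $h(\zeta)=t_\nu h(\eta)$, whence $|\Phi(\eta)|^{k_\nu}e^{-rh(\zeta)}\leq\Theta(\eta)^{k_\nu}$. Together with \eqref{E:apriori}, this provides the integrability needed for Stokes' formula on $Y$. By \eqref{E:onZ}, and because $b_\nu$ is holomorphic in $s$, we get
\[
I_\nu=\pm\int_Y\Phi(\eta)^{k_\nu}\,d\eta'\wedge\db\chi\wedge b_\nu.
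\]
The compact set $\supp(d\chi)\times Q$ is disjoint from $Y'$, hence from $Y_\nu$ for large $\nu$. Thus $\Theta\leq1/(2C_0)$ on the support of the integrand. As $d\eta'=t_\nu^{-d}d\zeta'$ and $t_\nu\geq1$, the estimate \eqref{E:apriori} gives $I_\nu=O(2^{-k_\nu})$. Since $k_\nu\to\infty$, this contradicts \eqref{E:lower}.\qed

\section{Proof of the main results}\label{S:main}

\subsection{Proof of Theorem \ref{T:main}}
By Proposition \ref{P:distributions} we may assume that $F\neq\cD'_\loc$. Let $P^j:R^{N_j}\to R^{N_{j+1}}$ be the differentials of $C$, with $P^{-1}=0$, and set $\rho_j=N_j-N_{j+1}+\cdots\pm N_\ell$. By descending induction, a specialization of $C$ to a field is exact in all degrees $\geq i$ if and only if $P^{j-1}$ has rank $\geq\rho_j$ for all $j\geq i$. Let $J_i$ be the product, for $i\leq j\leq\ell$, of the ideals of minors of size $\rho_j$ of $P^{j-1}$, the ideal being $R$ if $\rho_j\leq0$. The zero set of $J_i$ in $S\times\C^n$ is $Z^i$, and the $J_i$ satisfy the hypothesis of Lemma \ref{L:top}. In the notation of the appendix, Theorem \ref{T:koszul} reads $w(J_i)=c(Z^i)$. Lemma \ref{L:top} now gives the formula.\qed

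\begin{proof}[Proof of Corollary \ref{C:EMP}]
As $R$ is a polynomial ring over a regular local ring, $M$ has a finite free resolution $L_\bullet$. We take $C=\Hom_R(L_\bullet,R)$, so that $H^j(C\otimes F)=\Ext^j_R(M,F)$. By coherence and flatness, $L_\bullet$ defines, for small $S$, a resolution of a coherent sheaf $\mathscr M$ on $S\times\C^n$. Assertion (1) follows from Theorem \ref{T:main}.

The set $Z^i$ is the union of the supports of the sheaves $\mathscr E\!\mathit{xt}^j(\mathscr M,\cO)$ for $j\geq i$. It therefore has codimension $\geq i$, and its components of codimension exactly $i$ are the associated varieties of that codimension. By Lemma \ref{L:limit}, a component $Y$ satisfies $c(Y)\geq\operatorname{codim}Y-m$. This gives (2). It also shows that, for $m=1$, only the components of $Z^i$ of codimension $i$ can violate the condition in (1). Together with (2), this gives (3).
\end{proof}

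\subsection{Proof of Corollary \ref{C:cases}}
(1) By Theorem \ref{T:main}, $P$ is surjective if and only if $Z=\{P=0\}$ satisfies $c(Z)\geq1$. Write $P=\sum f_k(s)Q_k(\zeta)$ with linearly independent $f_k$, and set $P_0=P(0,\cdot)$. For a polynomial $Q$, let $\widetilde Q(\xi,t)=\sum_\alpha t^{|\alpha|}|\partial^\alpha Q(\xi)|$. The functions
\[
(s,\eta)\longmapsto P(s,\xi+t\eta)\Big/\sum_k\widetilde Q_k(\xi,t)
\]
lie on a sphere of a finite-dimensional space. By Hurwitz's theorem, the limit sets of $Z$ are the zero sets of their limits. So $c(Z)\geq1$ means that none of these limits vanishes identically for $s=0$, that is,
\begin{equation}\label{E:strength}
\sum_k\widetilde Q_k(\xi,t)\leq C\widetilde P_0(\xi,t)\quad\text{for all admissible }(\xi,t).
\end{equation}

If \eqref{E:strength} holds, the supremum of $\sum_k\widetilde Q_k(\xi,1)/\widetilde P_0(\xi,1)$ over $|\xi|\leq\rho$ is at most a constant times a power of $\log(e+\rho)$. Being semi-algebraic in $\rho$, it is bounded. Conversely, assume that this ratio is bounded on $\R^n$. Then $|Q_k(\xi+t\eta)|\leq C\widetilde P_0(\xi,t)$ for $t\geq1$ and real $\eta$ with $|\eta|\leq1$, which implies \eqref{E:strength}. Finally, the $Q_k$ span the same space as the $P(s,\cdot)$ for $s$ near $0$. Hence the ratio is bounded if and only if $P(s,\cdot)$ has the strength of $P_0$ for all small $s$.

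(2) In the complex type the limit sets of $Z^i$ are its dilates and $\Cone(Z^i)$, so the assertion follows from \eqref{E:cone}. These sets are also limit sets of real type. Conversely, consider a limit set of real type. If $|\xi_\nu|/t_\nu$ is bounded along a subsequence, it is a translate of a limit set of complex type. If $|\xi_\nu|/t_\nu\to\infty$ and its fibre over $0$ is nonempty, then any limit point of $\xi_\nu/|\xi_\nu|$ lies in $\Cone(Z^0)|_0$. Ellipticity excludes this.

(3) Let $Y$ be a pure-dimensional part of $Z^0(M)$, of codimension $i$, such that $(0,\xi)\in\Cone(Y)$. Then $Y\subset Z^i(M)$, so $c(Y)\geq i$. Choose $(s_\nu,\zeta_\nu)\in Y$ and $\tau_\nu\to+\infty$ with $s_\nu\to0$ and $\zeta_\nu/\tau_\nu\to\xi$. Set $\xi_\nu=\tau_\nu\xi$ and $t_\nu=|\zeta_\nu-\xi_\nu|+p(\xi_\nu)$. A subsequence defines a limit set $Y'$ with $Y'|_0\neq\varnothing$. Since $t_\nu=o(\tau_\nu)$, it lies over the analytic set $\{s\mid(s,\xi)\in\Cone(Y)\}$. As $Y'$ has pure dimension $m+n-i$ and $\dim Y'|_0\leq n-i$, this analytic set has dimension $m$ at $0$.\qed

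\begin{example}\label{ex:heat}
Let $m=1$ and $n=3$, and consider the Cauchy--Riemann and heat operators
\[
P_1=\zeta_1+i\zeta_2,\qquad P_2=(1+s)\zeta_1^2+\zeta_2^2+i\zeta_3.
\]
Each has constant strength near $s=0$, and they form a regular sequence for every $s$. Their zero set is $Z=\{\zeta_2=i\zeta_1,\ s\zeta_1^2+i\zeta_3=0\}$, and $\Cone(Z)|_0$ is the plane $\{\zeta_2=i\zeta_1\}$. Thus $c(Z)=1$, while $Z^2=Z$ for the Koszul complex. In each of the five modules there are therefore $f_1,f_2$ with $P_1f_2=P_2f_1$ for which the system $P_1u=f_1$, $P_2u=f_2$ has no solution.
\end{example}

\begin{example}
Let $n=m+1$ and $M=R/(\zeta_1-s_1\zeta_n,\dots,\zeta_m-s_m\zeta_n)$. The pairs $\xi_\nu=(0,\dots,0,\nu)$, $t_\nu=\sqrt\nu$ give the limit set $\{0\}\times\C^n$. Hence $\Ext^m_R(M,F)\neq0$ in the real type, and Corollary \ref{C:EMP}(2) is sharp. In the complex type, all the higher $\Ext$ groups of this module vanish.
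\end{example}

\subsection{Proof of Proposition \ref{P:ball}}
The zero set $Z=\{\zeta_2=i\zeta_1,\ \zeta_3=s\zeta_1\}$ is conic and contains no nonzero real vector. By Corollary \ref{C:cases}(2), $c(Z)=2$, and Theorem \ref{T:main} gives the assertion on $\R^3$.

Suppose that it also holds on the ball $B_1$, and denote the system by $P$. The function $u_0=1/(1-x_1-ix_2)$ solves the homogeneous system on $B_1$ for $s=0$. So $Pu_0=sf$ with $f$ compatible. If $Pv=f$, then $u=u_0-sv$ is a holomorphic family of solutions of $Pu=0$ on $B_1$, for $s$ in some disc $U_r$, which equals $u_0$ at $s=0$.

The equations imply $(\partial_{x_3}-\re s\,\partial_{x_1}-\im s\,\partial_{x_2})u=0$. Hence $u$ is constant on the fibres of $z=x_1+ix_2+sx_3$, which are segments. So $u=\phi(s,z)$, and the first equation, together with the holomorphy of $u$ in $s$, shows that $\phi$ is holomorphic. Minimizing $|z-sx_3|^2+x_3^2$ over $x_3\in\R$, we see that the domain of $\phi$ is
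\[
\{(s,z)\in U_r\times\C\mid q(s,z)<1\},\qquad q(s,z)=|z|^2-\frac{(\re\overline zs)^2}{1+|s|^2}.
\]
Now $q(s,1+s^2/4)=1-|s|^2/2+O(|s|^4)$. Fix a small $\eps>0$. For $0<\rho<1$, the discs $s\mapsto(s,\rho(1+s^2/4))$, $|s|\leq\eps$, lie in this domain, and their boundaries stay in a compact subset of it. By the maximum principle, $\phi(0,\rho)=1/(1-\rho)$ is bounded as $\rho\to1$, which is absurd.\qed

\refstepcounter{section}
\renewcommand{\thesection}{A}
\section*{Appendix. Koszul homology and top cohomology}
Here $R$ is any commutative Noetherian ring and $F$ is any $R$-module. The two lemmas below are of a standard kind (compare \cite{FI}); we include proofs because $F$ is not finitely generated. For an ideal $J$ with a chosen finite family of generators $P$, we set $w(J)=\inf\{k\mid H_k(P;F)\neq0\}$.

\begin{lemma}\label{L:width}
Let $w=w(J)$.
\begin{enumerate}
\item If $N$ is finitely generated and supported in $V(J)$, then $\Tor_k(N,F)=0$ for $k<w$.
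\item If $w$ is finite, there is a prime $\fp\supset J$ such that $\Tor_w(R/\fp,F)$ is nonzero and every $f\notin\fp$ acts surjectively on it.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume by dévissage that $JN=0$. Then $N$ is a direct summand of $K_\bullet(P)\otimes N$. So $N\otimes^LF$ is a direct summand of $N\otimes^L(K_\bullet(P)\otimes F)$, which has no homology in degrees $<w$.

For (2), the spectral sequence $\Tor_k(H_l(P;R),F)\Rightarrow H_{k+l}(P;F)$ and (1) show that $\Tor_w(R/J,F)\neq0$. A prime filtration of $R/J$ yields a prime $\fp\supset J$ with $\Tor_w(R/\fp,F)\neq0$. Take $\fp$ maximal with this property. For $f\notin\fp$, a prime filtration gives $\Tor_w(R/(\fp,f),F)=0$, and the long exact sequence shows that $f$ is onto on $\Tor_w(R/\fp,F)$.
\end{proof}

\begin{lemma}\label{L:top}
Let $C$ be a complex of free $R$-modules of finite rank in degrees $0,\dots,\ell$. For each $i$, let $J_i$ be an ideal such that $V(J_i)$ is the set of primes $\fp$ for which $C\otimes\kappa(\fp)$ has nonzero cohomology in some degree $\geq i$. Then
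\[
\sup\{j\mid H^j(C\otimes F)\neq0\}=\max_i\bigl(i-w(J_i)\bigr).
\]
\end{lemma}

\begin{proof}
By Nakayama's lemma, $H^i(C)$ is supported in $V(J_i)$. The inequality $\leq$ follows from Lemma \ref{L:width}(1) and from the spectral sequence $\Tor_k(H^i(C),F)\Rightarrow H^{i-k}(C\otimes F)$.

Conversely, assume that $w=w(J_i)$ is finite and take $\fp\supset J_i$ as in Lemma \ref{L:width}(2). For some $i'\geq i$, the complex $\kappa(\fp)[-i']$ is a direct summand of $C\otimes\kappa(\fp)$. Clearing denominators, we find morphisms of complexes
\[
(R/\fp)[-i']\longrightarrow C/\fp C\longrightarrow(R/\fp)[-i']
\]
whose composition is the multiplication by some $f\notin\fp$. Since $f$ does not annihilate $\Tor_w(R/\fp,F)$, the complex $(C/\fp C)\otimes^LF\simeq(R/\fp)\otimes^L(C\otimes F)$ has nonzero cohomology in degree $i'-w$. Hence $C\otimes F$ has nonzero cohomology in some degree $\geq i'-w\geq i-w$.
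\end{proof}

\backmatter
\end{document}
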